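\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\setlist[enumerate,1]{label=(\thesection.\arabic*)}
\newcommand{\e}{\hfill{\tiny $\blacksquare$}}

\title{{\bf A Short Proof that $(2P_2,K_4)$-Free Graphs are 4-Colorable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Wagon, Gaspers and Huang proved that four colors suffice for every
$(2P_2,K_4)$-free graph. Their proof combines a long case analysis with the theorem of Chudnovsky,
Robertson, Seymour and Thomas on $K_4$-free graphs without odd holes. We give a short proof that
uses no outside result beyond the fact that a graph without odd cycles is bipartite.
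The main step is a direct coloring of the graph from a triangle and a vertex with no neighbor in it.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$
is a copy of $H$, and it is \emph{$(H_1,\dots,H_r)$-free} if it contains none of $H_1,\dots,H_r$.
We write $P_n$, $C_n$ and $K_n$ for the $n$-vertex path, cycle and complete graph.
The symbol $+$ stands for disjoint union, and $2P_2=P_2+P_2$. The wheel $W_5$ consists of a $C_5$ and one
further vertex adjacent to all of it. The chromatic number and the clique number of $G$ are
$\chi(G)$ and $\omega(G)$, and $N(v)$ is the set of neighbors of a vertex $v$.

Following Gy\'arf\'as \cite{Gy87}, a hereditary class of graphs is called \emph{$\chi$-bounded} if
$\chi$ is bounded on it by a function of $\omega$. An early example is the class of $2P_2$-free graphs,
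for which Wagon \cite{Wa80} established $\chi\le\binom{\omega+1}{2}$. When $\omega=3$ this allows six
colors, and he asked whether five or six are ever needed. In the larger class of $(P_5,K_4)$-free graphs
the maximum chromatic number is five, as shown by Esperet, Lemoine, Maffray and Morel \cite{ELMM13}.
Wagon's question was answered by Gaspers and Huang.

\begin{theorem}[Gaspers and Huang \cite{GH19}]\label{thm:main}
If $G$ is a $(2P_2,K_4)$-free graph, then $\chi(G)\le 4$.
\end{theorem}

The wheel $W_5$ shows that four colors may be necessary. The proof in \cite{GH19} excludes four induced
subgraphs in turn, by means of more than fifty structural properties and more than thirty explicit colorings.
It then invokes the theorem of Chudnovsky, Robertson, Seymour and Thomas \cite{CRST10} that $K_4$-free
graphs with no induced odd cycle of length at least five are 4-colorable. We know of no other proof.
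In particular, the recent work of Echeverr\'ia and Henderschedt \cite{EH26a,EH26b} on recoloring
$(2P_2,K_4)$-free graphs takes Theorem~\ref{thm:main} as an input.

In this paper we derive Theorem~\ref{thm:main} from two short lemmas, which together use three explicit
colorings. Neither \cite{CRST10} nor any result on perfect graphs is needed.
Like the original proof, ours finds a 4-coloring in polynomial time, so it can also be used in the
2-approximation algorithm of \cite{GH19} for coloring $(4P_1,C_4)$-free graphs.

The lemmas combine as follows. Call two sets \emph{nested} if one includes the other, and call two distinct
nonadjacent vertices \emph{comparable} if their neighborhoods are nested.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $G$ be a counterexample with as few vertices as possible. It has no comparable vertices: if $u\ne v$ and
$N(u)\subseteq N(v)$, then a 4-coloring of $G-u$ extends to $G$ by giving $u$ the color of $v$.
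Hence $G$ is $(K_3+P_1)$-free by Lemma~\ref{lem:triangle}, and then $(W_5,C_5+P_1)$-free by
Lemma~\ref{lem:cycle}.

Fix a vertex $u$. Its neighbors induce a $(K_3,C_5)$-free graph, because $G$ is $(K_4,W_5)$-free.
So do the remaining vertices, including $u$, because $G$ is $(K_3+P_1,C_5+P_1)$-free.
A shortest odd cycle in a graph is induced, and $C_n$ contains $2P_2$ for $n\ge 7$.
Both of these graphs are therefore bipartite, and $\chi(G)\le 2+2$, a contradiction.
\end{proof}

Several ingredients come from earlier work. Classifying vertices by their neighbors in a clique, using
\ref{itm:edge} below, is Wagon's method \cite{Wa80}. The removal of comparable vertices is used in \cite{GH19}.
Lemma~\ref{lem:cycle} adapts the treatment of $W_5$ in \cite[Lemma~4]{GH19}: the partition and the coloring
are taken from there, and we observe that they serve for $C_5+P_1$ as well.
The sets $X_1,X_2,X_3$ of Lemma~\ref{lem:triangle} also appear in \cite[Section~3]{EH26b}, where they are used
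to rule out $K_3+P_1$ under the extra assumption that $W_5$ minus a spoke is forbidden.
What is new is the proof of Lemma~\ref{lem:triangle}, which needs no such assumption, and the splitting of the
graph at a single vertex in the argument above.

Section~\ref{sec:pre} records two standard facts. Lemma~\ref{lem:triangle} is proved in
Section~\ref{sec:triangle}, and Lemma~\ref{lem:cycle} in Section~\ref{sec:cycle}.

\section{Preliminaries}\label{sec:pre}

A set $X$ of vertices is \emph{complete} to a set $Y$ if every vertex of $X$ is adjacent to every vertex
of $Y$, and \emph{anti-complete} to $Y$ if no vertex of $X$ has a neighbor in $Y$.
We apply these terms also to vertices, edges and cycles, viewed as sets of vertices.
The following hold in every $(2P_2,K_4)$-free graph.

\begin{enumerate}
\item A set that is complete or anti-complete to an edge is independent.\label{itm:edge}

An edge inside the set would form a $K_4$ or an induced $2P_2$ with the given edge. \e

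\item If $u$ and $v$ are nonadjacent and $S$ is independent, then $N(u)\cap S$ and $N(v)\cap S$ are
nested.\label{itm:nested}

Otherwise $S$ has vertices $s\in N(u)\setminus N(v)$ and $s'\in N(v)\setminus N(u)$, and then $us$ and $vs'$
induce a $2P_2$. \e
\end{enumerate}

\section{Eliminate $K_3+P_1$}\label{sec:triangle}

This section contains the main step. We first try a natural coloring defined by the triangle.
If it fails, then any edge on which it fails gives rise to a second coloring, which is proper.

\begin{lemma}\label{lem:triangle}
Suppose that $G$ is $(2P_2,K_4)$-free, has no comparable vertices, and contains $K_3+P_1$.
Then $\chi(G)\le 4$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex anti-complete to a triangle $T=\{a_1,a_2,a_3\}$.
Throughout, $i,j,k$ stand for $1,2,3$ in an arbitrary order.
No vertex is complete to $T$, so the following seven sets partition $V(G)$:
\begin{align*}
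Z   &= \{v\in V(G): N(v)\cap T=\emptyset\},\\
A_i &= \{v\in V(G): N(v)\cap T=\{a_i\}\},\\
D_i &= \{v\in V(G): N(v)\cap T=\{a_j,a_k\}\}.
\end{align*}
Here $z\in Z$ and $a_i\in D_i$. Put $A=A_1\cup A_2\cup A_3$.

\begin{enumerate}
\item The sets $D_i$ and $A_i\cup Z$ are independent.\label{itm:indep}

Apply \ref{itm:edge} to the edge $a_ja_k$. \e

\item If $v\in A_i$ is adjacent to $p\in D_j$, then each $q\in D_k$ is adjacent to exactly one of $v$
and $p$.\label{itm:one}

If $q$ is adjacent to both, then $\{a_i,v,p,q\}$ induces a $K_4$.
If it is adjacent to neither, then $vp$ and $qa_j$ induce a $2P_2$. \e

\item If $v\in A_i$ has neighbors $p\in D_j$ and $q\in D_k$, then $A_i\cup(D_j\setminus N(v))$ is
independent.\label{itm:AD}

If not, then by \ref{itm:indep} some $v'\in A_i$ is adjacent to some $p'\in D_j\setminus N(v)$.
By \ref{itm:nested}, $v'$ is also adjacent to $p$. Applying \ref{itm:one} to the edges $v'p$ and $v'p'$,
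we see that $q$ is adjacent to both or neither of $p$ and $p'$. But \ref{itm:one} applied to the edge $vq$
says that $q$ is adjacent to $p'$ and not to $p$. \e
\end{enumerate}

Let $X_i=N(z)\cap D_i$. By \ref{itm:indep}, we have $N(z)=X_1\cup X_2\cup X_3$.

\begin{enumerate}[resume]
\item The set $X_i$ is nonempty and complete to $A_i$.\label{itm:X}

We have $X_i=N(z)\setminus N(a_i)$, which is nonempty since $z$ and $a_i$ are not comparable.
If $x\in X_i$ and $v\in A_i$ were nonadjacent, then $zx$ and $a_iv$ would induce a $2P_2$. \e

\item The set $S_i=D_i\cup\{v\in A: v\text{ is anti-complete to }X_i\}$ is independent.\label{itm:S}

No vertex of $S_i$ has a neighbor in $X_i$, so it is enough to consider $S_i\setminus X_i$.
This set is anti-complete to the edge $zx$ for any $x\in X_i$, and \ref{itm:edge} applies. \e
\end{enumerate}

Let $A^*$ consist of the vertices of $A$ that have a neighbor in each of $X_1$, $X_2$ and $X_3$.
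The four sets
\[S_1,\qquad S_2,\qquad S_3,\qquad A^*\cup Z\]
cover $V(G)$, so we are done unless $A^*\cup Z$ contains an edge $v_1v_2$.
By \ref{itm:indep} and symmetry, we may assume that $v_1\in A_1\cap A^*$ and $v_2\in A_2\cap A^*$.
Choose a neighbor $x_1\in X_1$ of $v_2$ and a neighbor $x_2\in X_2$ of $v_1$.
By \ref{itm:X}, both $x_1$ and $x_2$ are complete to $v_1v_2$.

\begin{enumerate}[resume]
\item The sets $N(v_1)\cap D_3$ and $N(v_2)\cap D_3$ are nested, and $v_1$ and $v_2$ have a common
neighbor $x_3\in X_3$.\label{itm:D3}

The vertices $x_1$ and $x_2$ are nonadjacent by \ref{itm:edge}, so their neighborhoods in $D_3$ are nested by
\ref{itm:nested}. By \ref{itm:one}, these neighborhoods are $D_3\setminus N(v_2)$ and $D_3\setminus N(v_1)$.
This gives the first statement. The second follows, since each of $v_1$ and $v_2$ has a neighbor in
$X_3\subseteq D_3$. \e

\item No vertex of $X_2$ is complete to $X_1$. By symmetry, no vertex of $X_1$ is complete to
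$X_2$.\label{itm:X1X2}

Suppose that $t\in X_2$ is complete to $X_1$. It is adjacent to $v_2$ by \ref{itm:X}, and hence not to $v_1$,
since $\{t,x_1,v_1,v_2\}$ is not a clique. By \ref{itm:one}, $t$ is then complete to $N(v_1)\cap X_3$.
In particular, $t$ is adjacent to $x_3$ as well as to $x_1$.

As $z$ and $v_2$ are not comparable, there is a vertex $y\in N(z)\setminus N(v_2)$, and $y\in X_1\cup X_3$ by
\ref{itm:X}. Since $zy$ and $v_1v_2$ do not induce a $2P_2$, the vertex $y$ is adjacent to $v_1$, and therefore
to $t$. If $y\in X_1$, then \ref{itm:one} applied to $v_2x_3$ shows that $y$ is adjacent to $x_3$.
If $y\in X_3$, then \ref{itm:one} applied to $v_2x_1$ shows that $y$ is adjacent to $x_1$.
Thus $\{z,t,y,x_3\}$ or $\{z,t,y,x_1\}$ induces a $K_4$. \e

\item The set $A_3$ is anti-complete to $X_2$, that is, $A_3\subseteq S_2$.\label{itm:A3}

By \ref{itm:nested} and \ref{itm:X1X2}, the sets $N(t)\cap X_1$ with $t\in X_2$ form a chain of proper subsets
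of $X_1$. So some $s_1\in X_1$ is anti-complete to $X_2$. Likewise, some $s_2\in X_2$ is anti-complete to $X_1$.
Suppose that $w\in A_3$ has a neighbor $p\in X_2$. We use \ref{itm:one} three times. The edge $wp$ shows that $w$ is
adjacent to $s_1$. The edge $ws_1$ then shows that $w$ is complete to $X_2$, and the edge $ws_2$ shows that
$w$ is complete to $X_1$. Since $w$ is complete to $X_3$ by \ref{itm:X}, we get $N(z)\subseteq N(w)$.
So $z$ and $w$ are comparable, a contradiction. \e
\end{enumerate}

The roles of the indices $1$ and $2$ are symmetric in the choice of $v_1v_2$, so by \ref{itm:D3} we may assume that
they were assigned so that $D_3\setminus N(v_2)\subseteq D_3\setminus N(v_1)$. Write $B=D_3\setminus N(v_2)$.

\begin{enumerate}[resume]
\item The set $A_1\cup Z\cup B$ is independent.\label{itm:last}

The set $A_1\cup Z$ is independent by \ref{itm:indep}, and $A_1\cup B$ is independent by \ref{itm:AD} applied
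to $v_1$. Finally, $Z\cup B$ is anti-complete to $v_1v_2$, and so it is independent by \ref{itm:edge}. \e
\end{enumerate}

The following four sets partition $V(G)$, and each is independent for the reason given beside it:
\begin{align*}
& A_1\cup Z\cup (D_3\setminus N(v_2)) && \text{by \ref{itm:last}},\\
& A_2\cup (D_1\setminus N(v_2))       && \text{by \ref{itm:AD} applied to $v_2$},\\
& A_3\cup D_2                         && \text{by \ref{itm:S} and \ref{itm:A3}},\\
& (D_1\cup D_3)\cap N(v_2)            && \text{by \ref{itm:edge} applied to the edge $a_2v_2$}.
\end{align*}
Hence $\chi(G)\le 4$.
\end{proof}

\section{Eliminate $W_5$ and $C_5+P_1$}\label{sec:cycle}

Once $K_3+P_1$ is forbidden, a single coloring deals with both of the remaining configurations.

\begin{lemma}\label{lem:cycle}
Suppose that $G$ is $(2P_2,K_4,K_3+P_1)$-free and contains $W_5$ or $C_5+P_1$. Then $\chi(G)\le 4$.
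\end{lemma}

\begin{proof}
Let $C=c_1c_2c_3c_4c_5$ be an induced cycle, with indices read modulo 5, and let $u$ be a vertex that is complete
or anti-complete to $C$. Define
\begin{align*}
Z   &= \{v\in V(G): N(v)\cap C=\emptyset\},\\
R_i &= \{v\in V(G): N(v)\cap C=\{c_{i-1},c_{i+1}\}\},\\
Y_i &= \{v\in V(G): N(v)\cap C=\{c_{i-2},c_i,c_{i+2}\}\},\\
U   &= \{v\in V(G): N(v)\cap C=C\}.
\end{align*}
Thus $c_i\in R_i$ and $u\in U\cup Z$.

\begin{enumerate}
\item These sets partition $V(G)$.\label{itm:partition}

A vertex $v$ in none of them lies outside $C$, and its neighbors on $C$ are one, two, three or four consecutive
vertices. If there are at most three, then for some $i$ the edges $vc_i$ and $c_{i-2}c_{i+2}$ induce a $2P_2$.
If there are four, then the fifth vertex $c_i$ is anti-complete to the triangle $vc_{i-2}c_{i+2}$. \e

\item The sets $Z\cup R_i$ and $U\cup Y_i$ are independent.\label{itm:ZRUY}

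Apply \ref{itm:edge} to the edge $c_{i-2}c_{i+2}$. \e

\item The set $R_i$ is anti-complete to $Y_{i-1}\cup Y_{i+1}$.\label{itm:RY}

By symmetry, consider an edge $ry$ with $r\in R_1$ and $y\in Y_2$.
Then $c_3$ is anti-complete to the triangle $ryc_5$, a contradiction. \e

\item The sets $R_{i-1}$ and $R_{i+1}$ are anti-complete.\label{itm:RR}

An edge between them forms a triangle with $c_i$, and this triangle lies in $R=R_1\cup\dots\cup R_5$.
If $u\in Z$, then $u$ is anti-complete to $R$ by \ref{itm:ZRUY}, and we obtain a $K_3+P_1$.
If $u\in U$, then $u$ is complete to $R$, because each vertex of $R_j$ must have a neighbor in the triangle
$uc_{j-2}c_{j+2}$. In this case we obtain a $K_4$. \e

\item The sets $Y_{i-1}$ and $Y_{i+1}$ are anti-complete.\label{itm:YY}

An edge $yy'$ between them is anti-complete to $c_i$.
If $u\in U$, then $yy'$ and $uc_i$ induce a $2P_2$ by \ref{itm:ZRUY}.
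If $u\in Z$, then $u$ is adjacent to each vertex $v$ of each $Y_j$, because $u$ must have a neighbor in the
triangle $vc_{j-2}c_{j+2}$. In this case $uyy'$ is a triangle anti-complete to $c_i$, a contradiction. \e
\end{enumerate}

By \ref{itm:partition}, the following independent sets form a 4-coloring of $G$:
\begin{align*}
& R_1\cup Z\cup R_3   && \text{by \ref{itm:ZRUY} and \ref{itm:RR}},\\
& R_2\cup Y_3\cup R_4 && \text{by \ref{itm:RY} and \ref{itm:RR}},\\
& Y_4\cup R_5\cup Y_1 && \text{by \ref{itm:RY} and \ref{itm:YY}},\\
& Y_5\cup U\cup Y_2   && \text{by \ref{itm:ZRUY} and \ref{itm:YY}}.
\end{align*}
This proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
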